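\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\chr}{char}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\F}{\mathbb F}
\newcommand{\bE}{\overline E}
\newcommand{\bG}{\overline\Gamma}

\title[Invariable generation and Sylow subgroups]{Invariable generation of
finite groups with $d$-generated Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d_I(G)$ be the smallest number of elements that invariably generate a
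finite group $G$.  We show that if every Sylow subgroup of $G$ is generated by
$d$ elements, then
\[
 d_I(G)\leq\bigl(\tfrac94+o(1)\bigr)d,
\]
and that the constant $9/4$ cannot be lowered.  This establishes an invariable
version of the Guralnick--Lucchini theorem.  Detomi, Lucchini and Morigi had
obtained a bound when every subgroup of $G$ is $d$-generated.  The main tool is
an estimate for soluble linear groups in terms of the fixed space of a Sylow
subgroup.  It implies that the deep chief factors of $G$ require only $o(d)$
elements altogether.  The chief factors of bounded dimension account for the
main term.
\end{abstract}

\maketitle

\section{Introduction}

Elements $g_1,\ldots,g_t$ \emph{invariably generate} a finite group $G$ if
$G=\langle g_1^{x_1},\ldots,g_t^{x_t}\rangle$ for all $x_1,\ldots,x_t\in G$.
The least possible $t$ is denoted by $d_I(G)$.  For $d\geq1$, let $\cS_d$ be
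the class of finite groups all of whose Sylow subgroups can be generated by $d$
elements.  Every group in $\cS_d$ is generated by $d+1$ elements.  This is due
to Kov\'acs for soluble groups \cite{Kovacs}, and to Guralnick and Lucchini in
general \cite{Guralnick,Lucchini89}.  It says nothing about $d_I$, which is
unbounded even on $2$-generated soluble groups \cite{DL16}.  The corresponding
problem is whether $d_I$ is bounded on $\cS_d$.  Detomi, Lucchini and Morigi
proved a bound under the stronger hypothesis that $G$ has rank at most $d$,
that is, that all its subgroups are $d$-generated \cite{DLM}.  As far as we
know, the problem for $\cS_d$ has remained open, even for soluble groups.  We
solve it and determine the best bound asymptotically.

\begin{theorem}\label{thm:main}
The number $\iota(d)=\sup\{d_I(G):G\in\cS_d\}$ is finite for every $d\geq1$,
and
\[
 \frac{9d-1}{4}\leq\iota(d)\leq\Bigl(\frac94+o(1)\Bigr)d
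 \qquad(d\to\infty).
\]
In particular, there is an absolute constant $C$ such that $d_I(G)\leq Cd$ for
all $d\geq1$ and all $G\in\cS_d$.
\end{theorem}

The lower bound comes from the following group, in which all the primes chosen
are odd and distinct.  Let $A=C_4^d$.  For each epimorphism
$\alpha:A\to C_4$ choose a prime $p_\alpha$, and let $A$ act on
$B_\alpha=\F_{p_\alpha}^d$ through $\alpha$, with the generators of $C_4$
acting as $-1$.  Put $G_1=(\prod B_\alpha)\rtimes A$.  Each nonzero linear form
$\mu$ on $B_\alpha$ gives an epimorphism $(\mu,\alpha)$ from $G_1$ to the
dicyclic group $Q_\alpha=C_{p_\alpha}\rtimes C_4$.  For each such pair choose a
prime $q\equiv1\pmod{p_\alpha}$.  Then $Q_\alpha$ embeds in $\SL_2(q)$, and its
nonidentity elements fix no nonzero vector.  Let $U_{\mu,\alpha}$ be the sum of
$\lfloor d/2\rfloor$ copies of the resulting $G_1$-module $\F_q^2$.  The group
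$G=(\prod U_{\mu,\alpha})\rtimes G_1$ belongs to $\cS_d$.

Suppose that $g_1,\ldots,g_t$ invariably generate $G$.  Some $d$ of them map to
a basis of $A$; choose $\alpha$ sending each of these to a generator of $C_4$.
In the quotient $B_\alpha\rtimes C_4$, every element inverting $B_\alpha$ is
conjugate into $C_4$.  Hence the $B_\alpha$-components of the other $g_i$
include a basis of $B_\alpha$.  Choose $\mu$ nonzero on each member of this
basis.  At least $2d$ of the $g_i$ now have nontrivial image in $Q_\alpha$.  In
the quotient $U_{\mu,\alpha}\rtimes Q_\alpha$, every element outside
$U_{\mu,\alpha}$ is conjugate into $Q_\alpha$, so the $g_i$ with trivial image
in $Q_\alpha$ must generate $U_{\mu,\alpha}$ as a module.  Its dimension is at
least $d-1$, and its cyclic submodules have dimension at most $4$.  Thus
$t\geq2d+(d-1)/4$.

This group has abelian Sylow subgroups, so its rank is at most $d+1$ by
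Kov\'acs's theorem.  It follows that $(9/4+o(1))d$ is also the optimal bound
for the groups of rank $d$ studied in \cite{DLM}.

Our argument gives a structural result as well.  Kov\'acs showed that a
$p$-soluble group in $\cS_d$ has $p$-length at most $d$
\cite[Theorem~1]{Kovacs}.  Reid bounded $|G:\Phi(G)|$, and hence the
generalized Fitting height, in terms of $d$ and the largest prime divisor of
$|G|$ \cite[Theorem~B]{Reid}.  For the height, the dependence on primes can be
removed.

\begin{theorem}\label{thm:height}
Every group in $\cS_d$ has generalized Fitting height $O(d)$.
\end{theorem}

The proofs build on several earlier ideas.  The count of chief factors by Sylow
generators follows Lucchini \cite{Lucchini16}, and the comparison of Sylow
orbits for two primes follows Reid \cite{Reid}.  The construction of invariable
generators one layer at a time comes from Kantor, Lubotzky and Shalev
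\cite{KLS} and from Detomi and Lucchini \cite{DL15,DL16}.  The device of
adjoining a module for each possible generating tuple, used in the example
above, is in the spirit of \cite{DL16}.  For modules of bounded dimension we
use the theorem of Larsen and Pink \cite{LP}.  What is new is an estimate of
Hall--Higman type, Proposition~\ref{prop:fixed}, and its consequence that few
primes occur deep in the action of $G$ on any one complemented chief factor.
This allows the same elements to serve for many layers and many primes at once.

The proofs of Theorem~\ref{thm:height} and of the upper bound in
Theorem~\ref{thm:main} use the classification of finite simple groups.

\section{Preliminaries}

All groups are finite, logarithms are to base $2$, and implied constants are
absolute unless a subscript indicates otherwise.  We write $\pi(X)$ for the set
of prime divisors of $|X|$, and $R$ for the soluble radical of $G$.  The class
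$\cS_d$ is closed under quotients.

\subsection{The Sylow hypothesis}

Outside Section~\ref{sec:fixed}, a \emph{module} $V$ means an irreducible
$\F_pG$-module, taken up to isomorphism, for some prime $p=\chr V$.  Let
$\delta_V=\delta_V(G)$ be the number of complemented factors isomorphic to $V$
in a chief series of $G$.  This does not depend on the series, and we call $V$
\emph{complemented} if $\delta_V>0$.  For $P\in\Syl_p(G)$, put
\[
 r_V=\dim_{\End_G(V)}V,\qquad m_V=\dim_{\F_p}V/[V,P]\geq1.
\]
Thus $m_V$ is the dimension of the fixed space of $P$ on the dual $V^*$.

\begin{lemma}[Sylow count]\label{lem:count}
Let $G\in\cS_d$ and let $p$ be a prime.
\begin{enumerate}
\item We have $\sum_{\chr V=p}\delta_Vm_V\leq d$.
\item A chief series of $G$ has at most $d$ nonabelian factors.
\item If $B$ is a nonabelian minimal normal subgroup and $p\in\pi(B)$, then a
Sylow $p$-subgroup of $G$ has at most $d$ orbits on the simple factors of $B$.
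\end{enumerate}
\end{lemma}

\begin{proof}
If $X/Y\cong V$ is a complemented chief factor of characteristic $p$, a Sylow
$p$-subgroup of $G/Y$ has the form $V\rtimes P_1$ with $P_1\in\Syl_p(G/X)$.  It
needs exactly $m_V$ more generators than $P_1$.  Summing along a chief series
gives (1).  Parts (2) and (3) are in \cite[Lemma~4]{Lucchini16} and
\cite[Section~2]{Reid}, respectively.
\end{proof}

\subsection{Heights and linear groups}

Let $h(X)$ be the generalized Fitting height of $X$, the least length of a
normal series with quasinilpotent factors.  For soluble $X$ it is the Fitting
height.  It is subadditive in extensions and does not increase on passing to
normal subgroups or quotients.  The height of a subdirect product is the
largest height of a factor.

Let $X$ be transitive with a system of blocks.  Write $X_1$ for the group
induced on a block by its stabilizer, and $X_2$ for the group induced on the
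set of blocks.  If $o_p$ denotes the number of orbits of a Sylow $p$-subgroup,
then
\begin{equation}\label{eq:blocks}
 h(X)\leq h(X_1)+h(X_2),\qquad o_p(X)\geq o_p(X_1)\,o_p(X_2).
\end{equation}
Indeed, the kernel on the blocks is a subdirect product of copies of a normal
subgroup of $X_1$, and every $p$-subgroup of $X_1$ has at least $o_p(X_1)$
orbits.  The first inequality also applies to imprimitive linear groups.

We use two standard consequences of the classification: a nonabelian simple
group has order divisible by $6$ or $10$, and its outer automorphism group is
soluble of derived length at most $3$.

\begin{lemma}[Height and degree]\label{lem:degree}
If $X$ is a permutation group of degree $n$, or an irreducible linear group of
degree $n$ over a finite field, then $h(X)=O(\log 2n)$.
\end{lemma}

\begin{proof}
A primitive permutation group of degree $n$ has composition length at most
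$\frac83\log n$ \cite{GPRV}.  The permutation case follows from
\eqref{eq:blocks}.

In the linear case, view the module over its endomorphism field and extend
scalars.  By \eqref{eq:blocks} we may assume that $X$ is primitive over an
algebraically closed field.  Its abelian normal subgroups are then scalar.
Hence $F=F(X)$ has class at most $2$ and $|F:Z(F)|\leq n^2$, and $X$ has at
most $\log n$ components.  Let $X_0$ be the kernel of the action on $F/Z(F)$
and on the set of components.  The permutation case gives
$h(X/X_0)=O(\log2n)$.  The third derived subgroup of $X_0$ induces inner
automorphisms on $F$ and on each component, so it lies in $F^*(X)$.  Thus
$h(X_0)\leq4$.
\end{proof}

\begin{lemma}[Above the radical]\label{lem:top}
If $G\in\cS_d$, then $h(G/R)=O(\log2d)$.
\end{lemma}

\begin{proof}
We may assume that $R=1$.  Then $G$ is a subdirect product of the groups
$G/C_G(B)$ with $B$ minimal normal.  Moreover $h(G/C_G(B))\leq4+h(X)$, where
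$X$ is the group induced on the simple factors of $B$.  By
Lemma~\ref{lem:count}, $o_2(X)o_s(X)\leq d^2$ for some $s\in\{3,5\}$.  In view
of \eqref{eq:blocks}, it suffices to prove $h(Y)=O(\log\rho)$ for a primitive
group $Y$ on a set $\Omega$ with $|\Omega|>1$, where $\rho=o_2(Y)o_s(Y)$.  Note
that $\rho\geq2$.  Let the socle of $Y$ be a product of $n$ simple groups.
Lemma~\ref{lem:degree} gives $h(Y)=O(\log 2n)$, so it is enough to show that
$n\leq4\rho$.

Suppose that $Y$ is affine, with $\Omega=\F_q^n$, and take
$p\in\{2,s\}\setminus\{q\}$.  As $p\leq5$, a Sylow $p$-subgroup of $\GL_n(q)$
permutes the summands of a direct decomposition into subspaces of dimension at
most $4$ \cite{CF,Weir}.  It preserves the number of nonzero components of a
vector, so $o_p(Y)\geq n/4$.

Otherwise the socle is $D=T_1\times\cdots\times T_n$ with the $T_i$ nonabelian.
By the O'Nan--Scott theorem, a point stabilizer $D_\omega$ is either a product
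of proper subgroups of the $T_i$, all of one order, or a product of full
diagonal subgroups over a partition of the factors into parts of size at least
$2$.  Choose at least $n/3$ disjoint sets $I$ of indices: singletons in the
first case, and pairs lying within parts in the second.  Let $\Delta_I$ be the
coset space of the projection of $D_\omega$ in $\prod_{i\in I}T_i$.  There is a
$D$-equivariant surjection $\Omega\to\prod_I\Delta_I$, and the $\Delta_I$ have
a common size greater than $1$.  Choose $p\in\{2,s\}$ such that this size is
not a power of $p$.

A Sylow $p$-subgroup $P$ of $Y$ has an orbit $\Theta$ of length $|\Omega|_p$.
Since $D$ is transitive, $\Theta$ is also an orbit of $P\cap D$.  Its image in
each $\Delta_I$ is therefore proper.  For $\beta\in\Omega$, let $w(\beta)$ be
the least number of nontrivial coordinates of an element of $D$ moving $\beta$
into $\Theta$.  The function $w$ is $P$-invariant and takes every integer value
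between $0$ and its maximum.  A point that maps outside the image of $\Theta$
in every $\Delta_I$ has $w\geq n/3$.  Hence $o_p(Y)\geq n/3$.
\end{proof}

\begin{proposition}[Larsen--Pink]\label{prop:LP}
For each $n$ there is an integer $J$ with the following property.  Every finite
linear group $H$ of degree at most $n$ in characteristic $p$, with $O_p(H)=1$,
has normal subgroups $A\leq L$ such that $A$ is an abelian $p'$-group, $L/A$ is
a possibly empty direct product of nonabelian simple groups, and
$|H:L|\leq J$.
\end{proposition}

This is a special case of \cite[Theorem~0.2]{LP}.

\subsection{Excluding maximal subgroups}

A subset of $G$ \emph{excludes} a maximal subgroup $M$ if one of its elements
lies in no conjugate of $M$.  It invariably generates $G$ exactly when it
excludes every maximal subgroup.  For a family $\cM$ of maximal subgroups, let
$\kappa(\cM)$ be the least size of a set excluding all its members.  Clearly
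$\kappa$ is subadditive.

Write $M_G$ for the core of $M$.  If $G/M_G$ has abelian socle isomorphic to
$V$, we say that $M$ has \emph{type} $V$.  In that case $V$ is complemented and
$G/M_G\cong V\rtimes G/C_G(V)$.  A normal subgroup $K$ satisfies $K\not\leq M$
if and only if its image in $G/M_G$ contains the socle.  This holds whenever
$V$ is not a chief factor of $G/K$.  The other maximal subgroups have
\emph{nonabelian type}.

The next three lemmas adapt arguments from \cite{DL15,DL16,KLS}.  In the second
one, diagonal subgroups are ruled out by an element that is trivial in one
coordinate and not in another, as in \cite[Section~4]{Sater}.

\begin{lemma}[Centralized types]\label{lem:centralized}
Let $K\unlhd G$.  Suppose that no member of $\cM$ contains $K$, and that each
has as its type a module centralized by $K$.  Then $\cM$ is excluded by at most
$\max\lceil\delta_V/r_V\rceil$ elements of $K$, where $V$ runs over these
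types.
\end{lemma}

\begin{proof}
For $M\in\cM$, the image of $K$ in $G/M_G$ is exactly the socle.  Put
$K_0=K\cap\bigcap_{M\in\cM}M_G$.  Then $K/K_0$ is a direct sum of modules of
the given types.  It meets $\Phi(G/K_0)$ trivially, so it is complemented, and
each $V$ occurs in it at most $\delta_V$ times.  Consequently $K/K_0$ is
generated over $\mathbb ZG$ by $\max\lceil\delta_V/r_V\rceil$ elements.  For
each $M\in\cM$, one of these generators maps to a nonidentity element of the
socle of $G/M_G$, and so lies in no conjugate of $M$.
\end{proof}

\begin{lemma}[One layer]\label{lem:layer}
Let $G\in\cS_d$, and suppose that $h(G/M_G)=j$ for all $M\in\cM$.
\begin{enumerate}
\item If all members have abelian type, then
$\kappa(\cM)\leq\max\lceil\delta_V/r_V\rceil$, the maximum being over their
types.
\item If all members have nonabelian type, then
$\kappa(\cM)\leq2+\lceil\log d\rceil$.
\end{enumerate}
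\end{lemma}

\begin{proof}
Let $K$ be the smallest normal subgroup with $h(G/K)<j$.  Its image in each
$G/M_G$ is nontrivial and lies in $F^*(G/M_G)$, which is the socle.  Thus (1)
follows from Lemma~\ref{lem:centralized}.

For (2), factor out $K\cap\bigcap M_G$.  Then $K=B_1\times\cdots\times B_b$,
where the $B_i$ are nonabelian minimal normal subgroups and $b\leq d$.  Choose
a simple factor $T_i$ of each $B_i$.  Every nonabelian simple group is
invariably generated by two elements \cite{GM,KLS}, so we may choose $x,y\in K$
whose $i$th components lie in $T_i$ and invariably generate it, for every $i$.
Using binary expansions, choose $\lceil\log b\rceil$ further elements of $K$
such that, whenever $i\neq l$, one of them is trivial in exactly one of the
components $i,l$.

Suppose that $M\in\cM$ contains a conjugate of each chosen element.  Since
$G=KM$, the group $Y=M\cap K$ contains a $K$-conjugate of each, and $M$ is
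transitive on the simple factors of each $B_i$.  The projection of $Y$ to $B_i$
contains $T_i$ and is $M$-invariant, so it equals $B_i$.  As $Y<K$, Scott's
lemma on subdirect products shows that $Y$ projects onto a diagonal subgroup of
the product of some two simple factors.  These lie in distinct $B_i$ and $B_l$.
Conjugating by $M$, we see that every factor of $B_i$ is linked in this way to
a factor of $B_l$, and conversely.  Hence an element of $Y$ is trivial in
component $i$ if and only if it is trivial in component $l$.  This contradicts
our choice.
\end{proof}

\begin{lemma}[One prime]\label{lem:prime}
Let $D\unlhd G$, let $p$ be a prime, and let $t\geq1$ be an integer.  Suppose
that no member of $\cM$ contains $D$, and that each has a type $V$ with
$\chr V=p$, $\delta_V\leq t$ and $H^1(G/C_G(V),V)=0$.  Then $\cM$ is excluded
by $t$ elements of $D$ of $p$-power order.
\end{lemma}

\begin{proof}
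We use induction on $|D|$, the case $D=1$ being vacuous.  Let $A\leq D$ be
minimal normal in $G$.  By induction there are $p$-elements
$x_1,\ldots,x_t\in D$ excluding the members of $\cM$ that contain $A$.  Any
other member is a complement to $A$ and has type $A$.  Suppose that there is
one, and put $q=|\End_G(A)|$.  By \cite[(2.10)]{AG}, the number of conjugacy
classes of complements is
\[
 |H^1(G/A,A)|=q^{\delta_A-1}|H^1(G/C_G(A),A)|\leq q^{t-1}.
\]
The conjugates of one complement meet $x_iA$ in a single $A$-class.  This class
is a proportion $1/|C_A(x_i)|\leq1/q$ of the coset, because $x_i$ is a
$p$-element.  Since $q^{t-1}q^{-t}<1$, some tuple in
$x_1A\times\cdots\times x_tA$ excludes every complement.  Its entries are again
$p$-elements of $D$.
\end{proof}

\section{Fixed spaces of Sylow subgroups}\label{sec:fixed}

In this section $\Gamma=N\rtimes P$, where $N$ is a soluble $p'$-group and $P$
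is a $p$-group.  We write $\F$ for the algebraic closure of $\F_p$.

\begin{lemma}[Permutation groups]\label{lem:perm}
There is an absolute constant $c$ such that, if $\Gamma$ acts on $\Omega$ and
$P$ has $r$ orbits, then $h(N^\Omega)\leq c\log r$.  If $\Gamma$ is transitive,
then also $|\pi(N^\Omega)|\leq h(N^\Omega)\log r$.
\end{lemma}

\begin{proof}
By Huppert's theorem, all but finitely many soluble $2$-transitive groups are
one-dimensional affine semilinear groups \cite{Huppert}.  Let $c\geq1$ bound
the heights of all soluble $2$-transitive groups.

We may assume that $\Gamma$ is transitive and faithful, and we use induction on
$|\Omega|$.  The groups induced by $N$ on its orbits are isomorphic, so each
has the same height and prime divisors as $N$.  Passing to one such orbit and
its stabilizer in $P$, we may assume that $N$ is transitive and $|\Omega|>1$.
Then $P$ fixes a point $\omega$, and $r\geq2$.  If $\Gamma$ is imprimitive,
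both assertions follow from \eqref{eq:blocks} and induction.

If $\Gamma$ is primitive, then $N=A\rtimes N_\omega$, where $A=F(N)$ is the
regular socle.  Thus $h(N_\omega)=h(N)-1$.  The group
$\Gamma_\omega=N_\omega P$ is irreducible on $A$, and hence faithful on each of
its orbits in $\Omega\setminus\{\omega\}$.  Induction gives
\[
 |\pi(N)|\leq1+(h(N)-1)\log r\leq h(N)\log r.
\]
If there are at least two such orbits, one contains at most $r/2$ orbits of
$P$, and $h(N)\leq1+c\log(r/2)\leq c\log r$.  Otherwise $\Gamma$ is
$2$-transitive and $h(N)\leq c$.
\end{proof}

\begin{lemma}[Primitive linear groups]\label{lem:primitive}
Suppose that $\Gamma$ is a primitive irreducible subgroup of $\GL(W)$, where
$W$ is an $\F$-space, and put $m=\dim C_W(P)$.  Then $h(N)=O(\log2m)$ and
$|\pi(N/F(N))|=O(\log^32m)$.
\end{lemma}

\begin{proof}
We have $O_p(\Gamma)=1$, so $F=F(\Gamma)=F(N)$, and $Z=Z(F)$ consists of
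scalars.  By the structure theory of primitive soluble linear groups
\cite[Corollary~1.10]{MW}, $F/Z$ is a faithful completely reducible
$\Gamma/F$-module.  Fix $q\in\pi(F)$, and put $E=O_q(\Gamma)$ and
$\bE=E/Z(E)$.  Commutation makes $\bE$ a nondegenerate symplectic
$\F_q$-space.  Let $\bG$ and $T=T_q$ be the groups induced on $\bE$ by $\Gamma$
and $N$.  Then $O_q(T)=1$, and $N/F$ embeds in $\prod_qT_q$.

\smallskip\noindent\emph{Step 1: Weil modules.}
We recall a classical construction; compare \cite{Isaacs}.  Let $U$ be the
irreducible constituent of $W|_E$, so that $\dim U=|\bE|^{1/2}$.  The group
induced by $\Gamma$ on $E$ is an extension of $\operatorname{Inn}(E)$ by $\bG$.
By the Schur--Zassenhaus theorem, a $q'$-subgroup $S\leq\bG$ lifts to this
group, uniquely up to conjugacy.  The module $U$ has a unique extension to
$E\rtimes S$ in which $S$ acts with determinant $1$.  Denote the resulting
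faithful $S$-module by $U_S$.  Up to isomorphism, this construction is
compatible with restriction and with conjugation in $\bG$.

In particular $P$ acts on $U$; let $m_q$ be the dimension of its fixed space.
The tensor product of these modules over all $q$ is the only simple
$FP$-module lying over the irreducible constituent of $W|_F$, because $FP/F$ is
a $p$-group.  It therefore embeds in $W|_{FP}$, and
\begin{equation}\label{eq:product}
 \prod_qm_q\leq m.
\end{equation}
Let $S\leq T$ be a $P$-invariant $q'$-subgroup.  Each $P$-orbit of homogeneous
components of $U_S$ contributes a nonzero $P$-fixed vector.  Hence
\begin{equation}\label{eq:orbits}
 P\text{ has at most $m_q$ orbits on the irreducible constituents of }U_S.
\end{equation}
At least one constituent is fixed by $P$, since $p\nmid\dim U$.

Write $\bE$ as an orthogonal sum of minimal nonzero nondegenerate $S$-invariant
subspaces $\bE_i$.  Each is irreducible or the sum of two dual irreducibles.
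Thus $S_i=S/C_S(\bE_i)$ has cyclic centre, and this centre acts
fixed-point-freely on $\bE_i$.  The corresponding central decomposition of $E$
gives $U_S=\bigotimes U_i$, where $U_i$ is a faithful $S_i$-module of dimension
$u_i=|\bE_i|^{1/2}\geq2$.  Its Brauer character $\chi_i$ satisfies
\begin{equation}\label{eq:weil}
 |\chi_i(x)|^2=|C_{\bE_i}(x)|\qquad(x\in S_i).
\end{equation}
Indeed, coset representatives for $\bE_i$ give a basis of $\End(U_i)$.  The
element $x$ permutes this basis up to scalars, and by coprimality it fixes the
representatives of the fixed cosets.

We need the following consequence of \eqref{eq:weil}.
\begin{itemize}
\item[$(*)$] If $1\neq C\leq Z(S_i)$, then at most one linear character of $C$
is missing from $U_i$, and if one is missing then $u_i=|C|-1$.
\end{itemize}
To see this, put $n=|C|$ and let $a_1,\ldots,a_n$ be the multiplicities.  Then
$\sum a_j=u_i$ and $n\sum a_j^2=u_i^2+n-1$, so $\sum_{j<l}(a_j-a_l)^2=n-1$.  If
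$z\geq1$ multiplicities vanish, it follows that $z\sum a_j^2\leq n-1$.  Since
$\sum a_j^2\geq\max(2,n-z)$, this forces $z=1$, with all other multiplicities
equal to $1$.

\smallskip\noindent\emph{Step 2: the height.}
Let $\ell\in\pi(F(T))$, so $\ell\neq q$, and let $S$ be a Thompson critical
subgroup of $O_\ell(T)$ \cite[Theorem~5.3.11]{Gorenstein}.  Thus $S\unlhd\bG$,
the quotient $S/Z(S)$ is elementary abelian, and every nontrivial
$\ell'$-automorphism of $O_\ell(T)$ acts nontrivially on $S$.  Let $Y_i$ be the
preimage of $Z(S_i)$ in $S$.  Then $\bigcap Y_i=Z(S)$, and $|S:Y_i|=b_i^2$,
where $b_i$ is the degree of the faithful irreducible characters of $S_i$.

Every $U_i$ has a linear constituent.  This is clear if $S_i$ is abelian.
Otherwise $S_i'$ is central of order $\ell$ and $u_i\geq\ell$, so $(*)$ shows
that $S_i'$ has a nonzero fixed vector.

If $b_i\geq64$, then $U_i$ contains every linear character of $S_i$.  For let
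$w>|Z(S_i)|$ be the order of the field generated by $Z(S_i)$ on an irreducible
summand of $\bE_i$.  Then $|\bE_i|\geq w^{b_i}$, and
\[
 u_i^{1/2}\geq w^{b_i/4}\geq b_i^2w>|S_i|.
\]
If $x,y\in S_i$ do not commute, then $[x,y]$ is fixed-point-free on $\bE_i$, so
the fixed spaces of $x$ and $x^y$ meet trivially.  By \eqref{eq:weil},
$|\chi_i(x)|\leq u_i^{1/2}$ for all $x\neq1$.  The inner product of $\chi_i$
with any linear character is therefore positive.

Let $K_\ell$ be the kernel of the action of $T$ on the set consisting of the
linear constituents of $U_S$ and those of $U_{Z(S)}$.  By \eqref{eq:orbits} and
Lemma~\ref{lem:perm}, $h(T/K_\ell)=O(\log2m)$.  Since $U_{Z(S)}$ is faithful,
$K_\ell$ centralizes $Z(S)$.  It therefore normalizes each
\[
 Y_i=\{x\in S:[x,S]\leq Z(S)\cap C_S(\bE_i)\}.
\]
If $b_i\geq64$, the linear constituents of $U_S=\bigotimes U_j$ include a whole
coset of the character group of $S/Y_i$, so $K_\ell$ centralizes $S/Y_i$.  If
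$b_i<64$, then $|S/Y_i|<2^{12}$.  Hence a term $D$ of the derived series of
$\bigcap_\ell K_\ell$, reached after an absolutely bounded number of steps,
centralizes $S/Z(S)$ and $Z(S)$ for every $\ell$.  It follows that $D$ induces
an $\ell$-group on each $O_\ell(T)$.  Being normal in $T$, it centralizes
$F(T)/\Phi(T)$, and so $D\leq F(T)$.  This proves $h(T)=O(\log2m)$, and hence
the bound for $h(N)$.

\smallskip\noindent\emph{Step 3: the primes.}
Now let $S\leq T$ be abelian and $P$-invariant, of order prime to $2q$.  Each
$S_i$ is cyclic.  Choose a $P$-fixed constituent $\lambda=\prod\lambda_i$ of
$U_S$, with $\lambda_i$ a constituent of $U_i$.  Assign each prime in $\pi(S)$
to an index $i$ for which it divides $|S_i|$.  Given $\tau\subseteq\pi(S)$, let
$n_i$ be the product of the primes in $\tau$ assigned to $i$.  There is a
character $\nu_i$ of $S_i$ of order $n_i$ such that $\lambda_i\nu_i$ occurs in
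$U_i$: if $n_i>1$, there are at least two characters of that order, and $(*)$
applies.  Thus $U_S$ has a constituent $\lambda\nu$ in which the order of $\nu$
is the product of the primes in $\tau$.  Different sets $\tau$ give different
$P$-orbits, so $2^{|\pi(S)|}\leq m$ by \eqref{eq:orbits}.

Applying this inside the centre, we find that a $P$-invariant nilpotent
subgroup of $T$ has at most $2+\log m$ prime divisors.  Every factor $X/Y$ of
the Fitting series of $T$ is covered by such a subgroup.  Indeed, a minimal
$P$-invariant supplement to $Y$ in $X$ is nilpotent, by the Frattini argument
applied to its $P$-invariant Sylow subgroups.  Step~2 now gives
$|\pi(T)|=O(\log^22m)$.

Finally, if $T\neq1$, then $S=Z(F(T))$ is a nontrivial abelian $q'$-group and
does not act on $U$ by scalars.  So $U_S$ has a $P$-fixed constituent and at
least one other, and $m_q\geq2$.  By \eqref{eq:product}, at most $\log m$ of
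the groups $T_q$ are nontrivial.  The bound for $|\pi(N/F)|$ follows.
\end{proof}

\begin{proposition}[Fixed-space estimate]\label{prop:fixed}
Let $W$ be a finite-dimensional $\F\Gamma$-module with $\dim C_W(P)\leq m$, and
let $N_0$ be the group induced by $N$ on an irreducible $N$-submodule $W_0$.
Then
\[
 h(N_0)=O(\log2m),\qquad|\pi(N_0/F(N_0))|=O(\log^32m).
\]
\end{proposition}

\begin{proof}
Let $P_0$ be the stabilizer in $P$ of the homogeneous component containing
$W_0$.  The sum of the $P$-conjugates of this component is induced from $NP_0$,
so the fixed space of $P_0$ on the component has dimension at most $m$.  As
$P_0$ is a $p$-group, a simple $NP_0$-submodule of the component restricts to a
copy of $W_0$.  We may thus assume that $W=W_0$ and $N=N_0$.

Write $W=\bigoplus_{\omega\in\Omega}W_\omega$, where $\Gamma$ permutes the
summands transitively and each stabilizer is primitive on its summand.  Since
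$N$ is transitive on $\Omega$, the group $P$ fixes some $W_\omega$.  We have
$\dim C_{W_\omega}(P)\leq m$, and $P$ has at most $m$ orbits on $\Omega$.  If
$N_1$ is the group induced by $N_\omega$ on $W_\omega$, then $N$ embeds in
$N_1\wr N^\Omega$.  Therefore
\[
 h(N)\leq h(N_1)+h(N^\Omega),\qquad
 \pi(N/F(N))\subseteq\pi(N_1/F(N_1))\cup\pi(N^\Omega).
\]
Now apply Lemmas~\ref{lem:perm} and~\ref{lem:primitive}.
\end{proof}

\section{Deep chief factors}

Throughout this section $G\in\cS_d$.  Fix a positive integer $f=O(\log^32d)$
that bounds both quantities in Proposition~\ref{prop:fixed} when $m=d$.

For a module $V$, put $R_V=R/C_R(V)$, and call $e(V)=h(R_V)$ the \emph{depth}
of $V$.  Write $A\prec V$ if the module $A$ occurs as a $G$-chief factor of
$R_V$, and $A\preceq V$ if equality is also allowed.  When $A\prec V$, the
group $R_A$ is a quotient of $R_V/F(R_V)$, so $\prec$ is a strict partial
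order.

We use the following standard consequence of Gasch\"utz's theorem on the
Frattini subgroup.  For each prime $p$,
\begin{equation}\label{eq:gaschutz}
 O_{p',p}(R_V)=\bigcap\{C_{R_V}(A):A\prec V,\ \chr A=p\},
\end{equation}
and the intersection is unchanged if only complemented $A$ are allowed.

\begin{lemma}[Locating a factor]\label{lem:locate}
Let $V$ be complemented of characteristic $p$, and let $A\prec V$ with
$\chr A\neq p$.  There is a complemented $V'\preceq V$ of characteristic $p$
such that $A$ occurs as a $G$-chief factor of $O_{p'}(R_{V'})$.
\end{lemma}

\begin{proof}
Choose $V'$ minimal among the complemented modules of characteristic $p$ with
$A\prec V'\preceq V$.  If $A$ does not occur in $O_{p'}(R_{V'})$, it occurs in
$R_{V'}/O_{p',p}(R_{V'})$.  By \eqref{eq:gaschutz}, there is then a
complemented $V''$ of characteristic $p$ with $A\prec V''\prec V'$, contrary to
minimality.
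\end{proof}

\begin{lemma}[Change of characteristic]\label{lem:gap}
Let $V$ be complemented of characteristic $p$, and let $A\prec V$ have
characteristic $s\neq p$.
\begin{enumerate}
\item The group $O_{p'}(R_A)$ has height at most $f$ and at most $f$ prime
divisors.
\item If $e(A)\geq f+2$, there is a complemented $V'\prec A$ of characteristic
$p$ with $e(V')\geq e(A)-f-1$.
\item If $A$ is complemented, then $|\pi(O_{s'}(R_A))|\leq2f+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:locate} we may assume that $A=X/Y$ with
$X\leq O_{p'}(R_V)$.  Regard $R_V$ as a normal subgroup of $H=G/C_G(V)$, and
let $P\in\Syl_p(H)$.  Put $C=C_{R_V}(A)$ and $L/C=O_{p'}(R_V/C)=O_{p'}(R_A)$.
The group $P_0=P\cap L$ is a Sylow $p$-subgroup of both $L$ and $C$.  Hence
$L=CL_1$, where $L_1=N_L(P_0)$, and $N=L_1/P_0$ is a soluble $p'$-group.  The
group $L_1P/P_0=N\rtimes(P/P_0)$ acts on
\[
 W=C_{V^*}(P_0)\otimes\overline{\F}_p,
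\]
and $\dim C_W(P)=m_V\leq d$.

By coprime action, $X_1=C_X(P_0)$ covers $X/Y$.  Thompson's $P\times Q$ lemma
\cite[Theorem~5.3.4]{Gorenstein} says that a $p'$-group which commutes with
$P_0$ and centralizes $C_{V^*}(P_0)$ also centralizes $V^*$.  Thus $X_1$, which
is normal in $L_1$, is faithful on $W$.  An irreducible $L$-submodule $A_0$ of
$A$ is consequently a chief factor of the group induced by $N$ on $W$.  It is
then a chief factor of one of the groups $N_0$ in
Proposition~\ref{prop:fixed}, and $L/C_L(A_0)$ is a quotient of $N_0/F(N_0)$.
By Clifford's theorem, $L/C$ is a subdirect product of copies of
$L/C_L(A_0)$.  This proves (1).

By (1), the height of $R_A/O_{p',p}(R_A)$ is at least $e(A)-f-1$.  So (2)
follows from \eqref{eq:gaschutz}.

For (3), put $B=O_{s'}(R_A)$.  The groups induced by $B$ on the irreducible
constituents of $A^*\otimes\overline{\F}_s$ are all isomorphic, and
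$m_A\leq d$.  Proposition~\ref{prop:fixed}, applied in characteristic $s$,
gives $|\pi(B/F(B))|\leq f$.  Every prime divisor of $|F(B)|$ other than $p$
divides $|O_{p'}(R_A)|$, so (1) gives $|\pi(F(B))|\leq f+1$.
\end{proof}

\begin{lemma}[Few deep primes]\label{lem:few}
Let $k\geq2f+3$, and let $V$ be complemented.  Then the set
\[
 \sigma(V)=\{\chr A:A\preceq V,\ e(A)\geq k\}
\]
has at most $1+d(2f+1)/\lfloor k/(2f+3)\rfloor$ elements.
\end{lemma}

\begin{proof}
Put $p=\chr V$ and $t=\lfloor k/(2f+3)\rfloor$, and let
$s\in\sigma(V)\setminus\{p\}$.  By \eqref{eq:gaschutz} for the prime $s$, there
is a complemented $A_0\prec V$ of characteristic $s$ with $e(A_0)\geq k$.  We
construct a chain of complemented modules
\[
 A_0\succ V_0\succ A_1\succ V_1\succ\cdots\succ V_{t-1}\succ A_t
\]
with $\chr A_i=s$, $\chr V_i=p$, $e(A_i)\geq k-i(2f+2)$ and
$s\in\pi(O_{p'}(R_{V_i}))$.

Given $A_i$ with $i<t$, we have $e(A_i)\geq2f+3$.  Apply
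Lemma~\ref{lem:gap}(2) to $A_i\prec V$ to obtain $V'\prec A_i$ of
characteristic $p$.  Apply it again to $V'\prec A_i$, with the primes
interchanged, to obtain $A_{i+1}\prec V'$.  Lemma~\ref{lem:locate} supplies
$V_i\preceq V'$ such that $A_{i+1}$ occurs in $O_{p'}(R_{V_i})$.  This
completes the construction.

By Lemma~\ref{lem:gap}(3) applied to $V_i\prec A_i$, each set
$\pi(O_{p'}(R_{V_i}))$ has at most $2f+1$ elements.  By Lemma~\ref{lem:count},
there are at most $d$ complemented modules of characteristic $p$.  Counting the
pairs $(s,V_i)$ gives $t\,|\sigma(V)\setminus\{p\}|\leq d(2f+1)$.
\end{proof}

\begin{proposition}[Deep types]\label{prop:deep}
Let $d$ be sufficiently large and put $k=\lceil d^{5/6}\rceil$.  The maximal
subgroups whose type $V$ satisfies $e(V)\geq k$ are excluded by
$O(d^{5/6}\log^{12}d)$ elements.
\end{proposition}

\begin{proof}
Colour each such $V$ by the pair consisting of $|\sigma(V)|$ and the position
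of $\chr V$ in the increasing enumeration of $\sigma(V)$.  By
Lemma~\ref{lem:few}, there are $O(d^{1/3}f^4)$ colours.  If $V\prec V'$, then
$\sigma(V)\subseteq\sigma(V')$, so comparable modules of the same colour have
the same characteristic.  Put $t=\lfloor\sqrt d\rfloor$.  It suffices to
exclude the maximal subgroups of one colour with $2t$ elements.

Let $\cM_p$ consist of those whose type has the given colour and
characteristic $p$, and set
\[
 K_p=\bigcap_{M\in\cM_p}M_G,\qquad D_p=\bigcap_{s\neq p}K_s,
\]
an empty intersection being $G$.  Let $M\in\cM_p$ have type $V$.  If $V$ were a
chief factor of $G/D_p$, it would be a chief factor of
$V'\rtimes G/C_G(V')$ for some $V'$ of the same colour and different
characteristic.  As $R$ does not centralize $V$, this would give $V\prec V'$,
which is impossible.  Hence $D_p\not\leq M$.

The group $F(R_V)$ is a nontrivial normal $p'$-subgroup of $G/C_G(V)$, so
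$H^1(G/C_G(V),V)=0$.  By Lemma~\ref{lem:prime}, $t$ elements of $D_p$ exclude
all members of $\cM_p$ with $\delta_V\leq t$.  At most $t$ modules of
characteristic $p$ have $\delta_V>t$.  If such a module is the type of some
$M\in\cM_p$, then $k\leq h(G/C_G(V))=O(\log2r_V)$, so
$r_V\geq d\geq\delta_V$ for large $d$.  Also $C_{D_p}(V)$ maps onto the socle
of $G/M_G$.  By Lemma~\ref{lem:centralized}, one element of $C_{D_p}(V)$
excludes all members of this type.

Thus $\cM_p$ is excluded by elements $x_{p,1},\ldots,x_{p,2t}$ of $D_p$, some
of which may be trivial.  Put $x_i=\prod_{p\in\pi(G)}x_{p,i}$, in any order.
Since $D_s\leq K_p$ for $s\neq p$, we have $x_iK_p=x_{p,i}K_p$.  So
$x_1,\ldots,x_{2t}$ exclude every $\cM_p$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was established in the introduction.  Since $\iota$ is
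nondecreasing, it remains to prove the asymptotic upper bound.  Fix a positive
integer $n$, let $d$ be large, put $k=\lceil d^{5/6}\rceil$, and let
$G\in\cS_d$.

A maximal subgroup of nonabelian type contains $R$.  By Lemmas~\ref{lem:top}
and~\ref{lem:layer}, these subgroups are excluded by $O(\log^2d)$ elements.  By
Proposition~\ref{prop:deep}, those of type $V$ with $e(V)\geq k$ are excluded
by $o(d)$ elements.

Next consider the $M$ of type $V$ with $e(V)<k$ and $r_V>n$, and put
$j=h(G/M_G)$.  Lemma~\ref{lem:top} gives $j\leq k+O(\log d)$, and
Lemma~\ref{lem:degree} gives $r_V\geq2^{aj-1}$ for an absolute constant $a>0$.
Applying Lemma~\ref{lem:layer} for each $j$, we exclude these subgroups with at
most
\begin{equation}\label{eq:large}
 k+O(\log d)+\varepsilon_nd,\qquad
 \varepsilon_n=\sum_{j\geq1}\frac1{\max(n,2^{aj-1})},
\end{equation}
elements.  Note that $\varepsilon_n\to0$ as $n\to\infty$.

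Every remaining maximal subgroup has its type in the set $\mathcal V$ of
complemented modules with $r_V\leq n$.  For $V\in\mathcal V$, let
$A_V\leq L_V$ be the normal subgroups of $H_V=G/C_G(V)$ given by
Proposition~\ref{prop:LP}, with $J=J(n)$.  Put $A_V^0=1$ if $A_V$ is central in
$H_V$, and $A_V^0=A_V$ otherwise.  Let $K$ be the intersection of the preimages
in $G$ of all the $A_V^0$.  Then the derived subgroup $K'$ centralizes every
member of $\mathcal V$, and each abelian chief factor of $G/K$ is central or
has order at most $J$.  We divide $\mathcal V$ into three classes.

\smallskip\noindent\emph{Class 1: $V$ is trivial or $\chr V\leq J$.}
Let $V_1,\ldots,V_u$ be the members of $\mathcal V$ with $\chr V_i\leq J$ and
$\delta_{V_i}>\sqrt d$.  Lemma~\ref{lem:count} gives $u\leq J\sqrt d$.  Put
$D=\bigcap C_G(V_i)$.  By Lemma~\ref{lem:centralized}, $d$ elements exclude all
the $M$ that do not contain $D$ and whose type is trivial or one of the $V_i$.

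The group $G/D$ is a subdirect product of the $H_{V_i}$.  Intersect it with
$\prod A_{V_i}$ and $\prod L_{V_i}$ to obtain normal subgroups $A\leq L$.  Here
$A$ is abelian and generated by at most $un$ elements, $L/A$ is a direct
product of nonabelian simple groups, and $L$ has index at most $J^u$.  Since
$\Phi(A)\leq\Phi(G/D)$, every module $V$ for $G/D$ satisfies
\[
 \delta_V(G/D)\leq u(n+\log J)=O_n(\sqrt d).
\]
Each $M$ of this class not yet treated either contains $D$ or has a type with
$\delta_V(G)\leq\sqrt d$.  Moreover $h(G/M_G)=O_n(1)$ by
Lemma~\ref{lem:degree}.  Lemma~\ref{lem:layer}, applied to $G/D$ and to $G$,
excludes these subgroups with $O_n(\sqrt d)$ further elements.

\smallskip\noindent\emph{Class 2: $V$ is nontrivial, $\chr V>J$, and $K$
centralizes $V$.}
Such a module is not a chief factor of $G/K$.  By
Lemma~\ref{lem:centralized}, $d$ elements of $K$ exclude the maximal subgroups
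of these types.

\smallskip\noindent\emph{Class 3: $\chr V>J$, and $K$ does not centralize $V$.}
The abelian normal subgroup $K/K'$ centralizes every chief factor of $G/K'$, so
$V$ is not one of them.  Hence Lemma~\ref{lem:centralized} applies to $K'$.  We
claim that
\begin{equation}\label{eq:quarter}
 \delta_V/r_V\leq d/4.
\end{equation}
This is clear if $r_V\geq4$.  Since $A_V$ is not central, the only other
possibilities are $r_V=2$ and $r_V=3$.  In these cases Clifford's theorem shows
that $H_V$ is monomial over an algebraically closed field, and hence soluble.
Thus $L_V=A_V$ and $|H_V:A_V|\leq J<\chr V$, so $\chr V$ does not divide
$|H_V|$.  It follows that $m_V\geq r_V$, and Lemma~\ref{lem:count} gives
$\delta_V/r_V\leq d/r_V^2\leq d/4$.  This proves \eqref{eq:quarter}, so
$\lceil d/4\rceil$ elements suffice for this class.

\smallskip
All maximal subgroups have now been excluded.  Adding the contributions,
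including \eqref{eq:large}, we obtain
\[
 d_I(G)\leq2d+\lceil d/4\rceil+\varepsilon_nd
 +O_n(\sqrt d)+O(d^{5/6}\log^{12}d),
\]
uniformly for $G\in\cS_d$.  Hence
$\limsup_{d\to\infty}\iota(d)/d\leq9/4+\varepsilon_n$.  Letting $n\to\infty$
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $V$ be complemented of characteristic $p$.  Proposition~\ref{prop:fixed}
gives $h(O_{p',p}(R_V))=O(\log2m_V)=O(m_V)$.  By \eqref{eq:gaschutz},
\[
 e(V)\leq O(m_V)+\max\{e(V'):V'\prec V\text{ complemented},\ \chr V'=p\},
\]
where an empty maximum is $0$.  Iterating and using Lemma~\ref{lem:count}(1),
we obtain $e(V)=O(d)$.  By Gasch\"utz's theorem, $R/F(R)$ is a subdirect
product of the $R_V$ with $V$ complemented.  Thus $h(R)=O(d)$, and
Lemma~\ref{lem:top} finishes the proof.
\end{proof}

\begin{remark}
The three classes in the proof of Theorem~\ref{thm:main} contribute $d$, $d$
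and $d/4$ to the main term.  They correspond to the three layers $A$,
$\prod B_\alpha$ and $\prod U_{\mu,\alpha}$ of the example in the introduction.
The final quarter has the same source in both places: a two-dimensional module
in coprime characteristic occurs at most $d/2$ times, and one element generates
two copies of it.
\end{remark}

\section*{Dependencies and disclosure}

The classification of finite simple groups enters through the invariable
$2$-generation of simple groups, the composition length bound for primitive
groups, and the standard facts on simple and primitive groups used in
Section~2.  No step relies on a machine computation.  This manuscript was
written by an AI system and has not been refereed.

\end{document}
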